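\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\mf}{\mathfrak{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vg}{\mathbf{g}}
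\newcommand{\G}{\mathbf{G}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle \V;#1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Measure-valued solutions to the stochastic compressible Euler equations: short proofs of existence and weak--strong uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Hofmanov\'a, Koley and Sarkar on dissipative measure-valued martingale solutions to the compressible Euler equations with nonlinear multiplicative noise: existence by vanishing viscosity, and pathwise weak--strong uniqueness. Both proofs rest on one continuous real-valued process, the right-hand side of the energy inequality. With its help, stochastic compactness reduces to Kolmogorov's criterion for countably many real processes, and the Young measure is built one sample at a time. Uniqueness needs only finite-dimensional It\^o calculus.
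\end{abstract}

\tableofcontents

\section{Introduction}

Measure-valued solutions were introduced by DiPerna \cite{DP} for conservation laws and adapted to compressible fluids by Neustupa \cite{Ne}. When they satisfy an energy inequality, they coincide with the smooth solution for as long as it exists \cite{BDS,GSW,FGSW}. We are concerned with such solutions for the stochastic \emph{barotropic Euler system} on the torus $\T$,
\begin{equation}\label{euler}
\begin{aligned}
\dd\vr+\Div(\vr\vu)\dd t&=0,\\
\dd(\vr\vu)+[\Div(\vr\vu\otimes\vu)+\nabla p(\vr)]\dd t&=\sum_{k\ge1}\G_k(x,\vr,\vr\vu)\dd W_k .
\end{aligned}
\end{equation}
Here $\vr$ is the density, $\vu$ the velocity, $p(\vr)=\vr^\gamma$ with $\gamma>1$, and the $W_k$ are independent Brownian motions.

Strong solutions of \eqref{euler} exist locally in time \cite{BMe}, and weak solutions need not be unique \cite{BFH20}. Hofmanov\'a, Koley and Sarkar \cite{HKS} defined \emph{dissipative measure-valued martingale solutions} and proved two main theorems about them. The first says that such solutions arise as $\ep\to0$ from the Navier--Stokes system, in which the term $\ep\Div\St(\nabla\vu)\dd t$ is added to the right-hand side of the momentum equation, with
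\[
\St(\nabla\vu)=\delta\big(\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I\big)+\lambda\Div\vu\,\mathbb I,\qquad \delta>0,\ \lambda\ge0 .
\]
The second is weak--strong uniqueness. We reprove both. We do not treat the low Mach number limit, which \cite{HKS} gives as an application.

The existence proof in \cite{HKS} establishes tightness in a product of eleven path spaces, most of them with weak topologies. It applies Jakubowski's representation theorem \cite{Ja}, recovers the viscous equations on the new probability space, and passes to the limit in an energy inequality whose left-hand side may jump. The uniqueness proof uses an infinite-dimensional It\^o formula from \cite{BFH17} and a relative energy that is defined separately at exceptional times. Related solution concepts are studied in \cite{CK,Mo}, and Jakubowski's theorem is also the basis of the constructions in \cite{BMo,BBM}. Gess and Lasarzik \cite{GL} recently avoided the change of probability space altogether, for incompressible fluids with additive and transport noise.

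Our approach is to work with the right-hand side of the energy inequality in place of the energy. We call it the \emph{energy budget} $\En$: it is the initial energy plus the energy supplied by the noise. It is a continuous real-valued semimartingale, and this has three consequences.
\begin{itemize}
\item The viscous budgets are tight in $C[0,T]$. After the Skorokhod theorem for Polish spaces they converge uniformly, so the energies are bounded for each fixed $\omega$. The Young measure and the concentration measures then come from deterministic compactness. No tightness in a weak topology is needed.
\item We define the defect $\Df$ as the part of the budget that the Young measure does not carry. The energy inequality then holds as an equality between continuous processes, and Fatou's lemma shows that $\Df$ dominates the concentrations.
\item The relative energy built from $\En$ is continuous in time, so there are no exceptional times. Its expectation is computed by one application of the product rule to finitely many Fourier modes.
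\end{itemize}

Several ingredients come from earlier work. Measuring the defect against a separate total energy is familiar in the deterministic theory \cite{BF,FJL}, and auxiliary energy variables appear in the stochastic incompressible theory \cite{HZZ,GL}. Describing a random field by countably many coordinates is the idea behind \cite{Ja}. Dudley's form of the Skorokhod theorem has been used for stochastic PDEs before, for example in \cite{Pa}. The martingale argument is of the type used in \cite{BO}, and prescribing only the cross variation of the limit martingale is due to \cite{HKS}. Lemma~\ref{L:defect} is a variant of \cite[Lemma 2.1]{FGSW}. The algebra of the relative energy is that of \cite{Da,GSW,BFH17}. Our contribution is the reduction just described.

Section~\ref{S:frame} contains the definitions and the statements. Existence is proved in Section~\ref{S:exist} and uniqueness in Section~\ref{S:unique}. No result of \cite{HKS} is used, and statements of that paper are numbered as in its arXiv version.

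\section{Mathematical Framework and Main Results}\label{S:frame}

We fix $T>0$. The torus has unit volume, and all integrals in $x$ are over $\T$. Constants $C$ are deterministic and independent of the viscosity.

\subsection{Analytic framework}

We write $U=(\vr,\vm)$, $|U|=|\vr|+|\vm|$, and $\LL=L^\gamma(\T)\times L^q(\T;\R^3)$, where $q=\frac{2\gamma}{\gamma+1}\in(1,\gamma)$. On $\mathcal S_0=\{\vr>0\}\cup\{0\}\subset\R^4$ the pressure potential, the energy and the momentum flux are
\[
P(\vr)=\frac{\vr^\gamma}{\gamma-1},\qquad e(U)=\frac{|\vm|^2}{2\vr}+P(\vr),\qquad \FF(U)=\frac{\vm\otimes\vm}{\vr}+p(\vr)\mathbb I .
\]
Quotients by $\vr$ are set to zero at $U=0$. We put $e=+\infty$ outside $\mathcal S_0$, which makes $e$ lower semicontinuous on $\R^4$. By Young's inequality, on $\mathcal S_0$,
\begin{equation}\label{growth}
\vr^\gamma+|\vm|^q+|\FF|\le Ce,\qquad |U|\le 2(\vr+e)\le C(1+e).
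\end{equation}

A sequence $U_n$ \emph{generates} the Young measure $\V=(\V_{t,x})$ if $b(U_n)\to\av{b}:=\int b\dd\V_{t,x}$ weakly-$*$ in $L^\infty((0,T)\times\T)$ for all $b\in C_0(\R^4)$. We use the classical deterministic theorem \cite{Ba}: a bounded sequence in $L^q((0,T)\times\T;\R^4)$ has a subsequence that generates a family of probability measures $\V$. Along this subsequence:
\begin{enumerate}
\item[(Y1)] $f(x,U_n)\rightharpoonup\av{f}$ in $L^q$, if $f$ is continuous and $|f|\le C(1+|U|)$;
\item[(Y2)] $\int_0^T\!\int\av{g}\dd x\dd t\le\liminf_n\int_0^T\!\int g(t,x,U_n)\dd x\dd t$, if $g\ge0$ is lower semicontinuous.
\end{enumerate}
Property (Y2) follows from (Y1) by approximating $g$ from below. We abbreviate by $L^\infty\mathcal M$ the space $L^\infty_{w^*}(0,T;\mathcal M_b(\T))$, which is the dual of $L^1(0,T;C(\T))$.

\subsection{Stochastic framework}

Filtrations are complete and right-continuous. A cylindrical Wiener process is a sequence $W=(W_k)$ of independent Brownian motions relative to the filtration. The coefficients $\G_k:\T\times\R^4\to\R^3$ are $C^1$ and satisfy
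\begin{equation}\label{noise}
\G_k(x,0)=0,\qquad |\partial_\vr\G_k|+|\nabla_\vm\G_k|\le\beta_k,\qquad\sum_k\beta_k<\infty ;
\end{equation}
see Remark~\ref{R:vacuum} for the first condition. Thus $\G_k$ is $\beta_k$-Lipschitz in $U$. The It\^o correction $Q(x,U)=\sum_k|\G_k(x,U)|^2/\vr$ is continuous for $\vr>0$, and on $\mathcal S_0$
\begin{equation}\label{noisegrowth}
Q\le C(\vr+e),\qquad |\G_k|+\frac{|\G_k\cdot\vm|}{\vr}\le C\beta_k(\vr+e).
\end{equation}

Besides It\^o calculus, we use two standard facts from probability.
\begin{enumerate}
\item[(K)] Continuous real processes with tight initial values and $\E|X_n(t)-X_n(s)|^4\le C|t-s|^2$ have tight laws in $C[0,T]$; see \cite[Corollary 16.9]{Ka}.
\item[(S)] Let $\xi_n$ be random variables on probability spaces $\Omega_n$, with values in a Polish space, that converge in law. Then there are a probability space $\Omega$ and measure-preserving maps $\pi_n:\Omega\to\Omega_n$ such that $\xi_n\circ\pi_n$ converges almost surely. This is Dudley's form \cite{Du} of the Skorokhod theorem; see \cite[Theorem 1.10.4 and Addendum 1.10.5]{VW}.
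\end{enumerate}

\subsection{Stochastic compressible Euler equations}

A \emph{maximal strong pathwise solution} \cite{BMe,HKS} consists of stopping times $\ft_R\uparrow\ft\le T$, $R\in\mathbb N$, and progressively measurable fields $r>0$ and $\vv$. Their paths lie in $C([0,\ft_R];W^{s,2}(\T))$ for some $s>7/2$, and $(\vr,\vu)=(r,\vv)$ satisfies the time-integrated form of \eqref{euler} on each $[0,\ft_R]$. The definition also contains a blow-up condition, which we do not use. Of the regularity we need only continuity in time with values in $C^1(\T)$.

\subsection{Stochastic compressible Navier--Stokes equations}

We use the following properties of a \emph{finite energy weak martingale solution} with viscosity $\ep$ and initial law $\Lambda$ \cite[Definition 2.8]{HKS}. It lives on its own stochastic basis, with its own $W$. We have $\vr\ge0$ and $\vu\in L^2(0,T;W^{1,2})$. The process $U=(\vr,\vm)=(\vr,\vr\vu)$ is adapted, has paths in $C_w([0,T];\LL)$, and $U(0)$ has law $\Lambda$. Almost surely, for all $t$ and all smooth $\phi,\vphi$,
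\begin{equation}\label{NS}
\begin{aligned}
\Big[\int\vr\phi\dd x\Big]_0^t&=\int_0^t\!\!\int\vm\cdot\nabla\phi\dd x\dd s,\\
\Big[\int\vm\cdot\vphi\dd x\Big]_0^t&=\int_0^t\!\!\int\big(\FF(U)-\ep\St(\nabla\vu)\big):\nabla\vphi\dd x\dd s+\sum_k\int_0^t\!\!\int\G_k(x,U)\cdot\vphi\dd x\dd W_k .
\end{aligned}
\end{equation}
Finally, put $N(t)=\sum_k\int_0^t\!\int\G_k(x,U)\cdot\vu\dd x\dd W_k$. For all nonnegative $\psi\in C_c^\infty([0,T))$, almost surely,
\begin{equation}\label{NSenergy}
\begin{aligned}
-\int_0^T\psi'\!\int e(U)\dd x\dd t&+\ep\int_0^T\psi\!\int\St(\nabla\vu):\nabla\vu\dd x\dd t\\
&\le\psi(0)\int e(U(0))\dd x+\frac12\int_0^T\psi\!\int Q(x,U)\dd x\dd t+\int_0^T\psi\dd N .
\end{aligned}
\end{equation}

\subsection{Measure-valued solutions}

The following is \cite[Definition 2.11]{HKS} in our notation. As in both main theorems of that paper, the initial measure is a Dirac mass. All integrals are understood to exist and to be measurable in $\omega$, and martingales start at zero. Fix $\ell>3/2$.

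\begin{Definition}\label{D:mv}
A \emph{dissipative measure-valued martingale solution} with initial law $\Lambda$ consists of a stochastic basis, a cylindrical Wiener process $W$, and a random Young measure $\V$ on the phase space $[0,\infty)\times\R^3$, with the following properties.
\begin{enumerate}[(a)]
\item $\V_{0,x}=\delta_{U_0(x)}$, where $U_0$ has law $\Lambda$. The barycentre $\bar U=(\bar\vr,\bar\vm)=\av{U}$ is adapted, has paths in $C_w([0,T];\LL)$, and $\sup_t\|\bar U(t)\|_\LL$ has finite moments of all orders.
\item There are a continuous square integrable $W^{-\ell,2}$-valued martingale $M$ and a random matrix-valued $\mu^m\in L^\infty\mathcal M$ such that almost surely, for all $t<T$ and all smooth $\phi,\vphi$,
\begin{align*}
\Big[\int\bar\vr\phi\dd x\Big]_0^t&=\int_0^t\!\!\int\bar\vm\cdot\nabla\phi\dd x\dd s,\\
\Big[\int\bar\vm\cdot\vphi\dd x\Big]_0^t&=\int_0^t\Big(\int\av{\FF}:\nabla\vphi\dd x+\int\nabla\vphi:\dd\mu^m_s\Big)\dd s+M_t(\vphi).
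\end{align*}
\item There are a continuous square integrable real martingale $N$, a random $\mu^e\in L^\infty\mathcal M$, and $\Df\ge0$ with $\E\esssup_t\Df<\infty$, such that almost surely, for all $0\le s<t<T$,
\[
E(t+)\le E(s-)+\frac12\int_s^t\Big(\int\av{Q}\dd x+\mu^e_\sigma(\T)\Big)\dd\sigma+N(t)-N(s).
\]
Here $E=\int\av{e}\dd x+\Df$, the values $E(t\pm)$ are the limits of its one-sided averages at $t$, and $E(0-)=\int e(U_0)\dd x$.
\item Almost surely, $\int_0^t(\|\mu^m_s\|+\|\mu^e_s\|)\dd s\le C\int_0^t\Df\dd s$ for all $t<T$.
\item For every $\vphi\in W^{\ell,2}$ and every real It\^o process $\dd Y=b\dd t+\sum_k\sigma_k\dd W_k$, the cross variation is
\[
\langle\!\langle M(\vphi),Y\rangle\!\rangle_t=\sum_k\int_0^t\sigma_k\int\av{\G_k}\cdot\vphi\dd x\dd s .
\]
\end{enumerate}
\end{Definition}

In \cite{HKS}, condition (e) is written as a tensor identity for function-valued It\^o processes. Its entries in an orthonormal basis are instances of (e). Conversely, applied to $W_k$ times a smooth function, it gives (e) for $Y=W_k$. This case implies the general one, because $\dd\langle\!\langle M(\vphi),Y\rangle\!\rangle=\sum_k\sigma_k\dd\langle\!\langle M(\vphi),W_k\rangle\!\rangle$.

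\subsection{Statements of main results}

\begin{Theorem}[Existence]\label{T:exist}
Let $\gamma>1$ and assume \eqref{noise}. Let $\Lambda$ be a law on $\LL$ under which $\int e(U)\dd x$ has finite moments of all orders. Let $U_\ep$ be finite energy weak martingale solutions of the Navier--Stokes system with initial law $\Lambda$.

Then every sequence $\ep\to0$ has a subsequence along which copies of the $U_\ep$, defined on one probability space, almost surely generate a Young measure $\V$. This Young measure is a dissipative measure-valued martingale solution with initial law $\Lambda$. Moreover, the copies converge almost surely to $\bar U$ in $C_w([0,T];\LL)$, and (c) holds with equality.
\end{Theorem}

This contains \cite[Theorem 2.14]{HKS}, and ``generate'' has the same almost sure meaning as in \cite[Proposition 3.7]{HKS}. That theorem also assumes that $\gamma>3/2$ and that the initial density lies between two positive constants. These assumptions guarantee that the $U_\ep$ exist \cite{BH,BFH18}, and they play no other role here.

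\begin{Theorem}[Weak--strong uniqueness]\label{T:unique}
Let $\gamma>1$ and assume \eqref{noise}. Let $\V$ be a dissipative measure-valued martingale solution. Let $(r,\vv,(\ft_R),\ft)$ be a maximal strong pathwise solution on the same stochastic basis, with the same $W$, and with $(r,r\vv)(0)=U_0$ almost surely. Then almost surely
\[
\Df(t)=0,\qquad \V_{t,x}=\delta_{(r,r\vv)(t,x)}\qquad\text{for a.e. }(t,x)\in(0,\ft)\times\T,
\]
and $\bar U(t)=(r,r\vv)(t)$ for every $t<\ft$.
\end{Theorem}

This is \cite[Theorem 2.16]{HKS}, where the conclusion is written with $t\wedge\ft$. We write $t<\ft$ because $\Df$ is defined only for almost every time and the strong solution is not defined at its blow-up time.

\begin{Remark}\label{R:vacuum}
The displayed hypothesis of \cite{HKS} asks only that $|\G_k(x,0)|\le\beta_k$. However, the existence proof there uses $Q\le C(\vr+|\vm|^2/\vr)$, in Lemma 3.12, and this forces $\G_k(x,0)=0$. The strong solutions of \cite{BMe} are constructed under the same condition. We have therefore made it explicit.

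Without it, Theorem~\ref{T:unique} is false. Take $\gamma=2$, $T=1$, $\G_1\equiv\mathbf c$ with $|\mathbf c|^2=2$, and $\G_k=0$ for $k\ge2$. Then $r=1$, $\vv=\mathbf cW_1$ is a strong solution. The measure $\V_t=t\,\delta_{t(1,\vv)}+(1-t)\,\delta_{(1+t)(1,\vv)}$ has barycentre $(1,\vv)$, and
\[
\av{e}=\tfrac12|\vv|^2+1+t-t^2,\qquad \tfrac12\av{Q}=1+\tfrac{1-t}{1+t}.
\]
Since $1-2t\le\frac{1-t}{1+t}$, it satisfies Definition~\ref{D:mv} with $M=\mathbf cW_1$, $N=\int\vv\cdot\mathbf c\dd W_1$ and no defects. It is not a Dirac mass for $0<t<1$.
\end{Remark}

\section{Proof of Theorem~\ref{T:exist}}\label{S:exist}

Fix $\ep_n\to0$ and index the viscous solutions by $n$.

\subsection{The energy budget}

Define the continuous process
\begin{equation}\label{budget}
\En_n(t)=\int e(U_n(0))\dd x+\frac12\int_0^t\!\!\int Q(x,U_n)\dd x\dd s+N_n(t).
\end{equation}

\begin{Lemma}\label{L:budget}
Almost surely, for a.e.\ $t$,
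\begin{equation}\label{bound}
\int e(U_n(t))\dd x+\ep_n\int_0^t\!\!\int\St(\nabla\vu_n):\nabla\vu_n\dd x\dd s\le\En_n(t).
\end{equation}
Moreover, each moment of $\sup_t\En_n(t)$ is bounded uniformly in $n$.
\end{Lemma}

\begin{proof}
Take $\psi(t)=\int_t^T\theta$ in \eqref{NSenergy}, with $0\le\theta\in C_c^\infty(0,T)$, and integrate by parts. The result is \eqref{bound} integrated against $\theta$. This proves \eqref{bound}, and in particular $\En_n\ge0$.

By \eqref{growth}, \eqref{noisegrowth} and \eqref{bound}, the drift of $\En_n$ is at most $C(1+\En_n)$, and its $k$th diffusion coefficient is at most $C\beta_k(1+\En_n)$ in absolute value. Let $\sigma$ be the first time that $\En_n\ge R$, and let $\alpha\ge2$. The function $y(t)=\E\sup_{s\le t\wedge\sigma}\En_n(s)^\alpha$ is finite. By the Burkholder--Davis--Gundy inequality, $y(t)\le C+C\int_0^ty$, with $C$ independent of $n$ and $R$. Apply Gronwall's lemma and let $R\to\infty$.
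\end{proof}

\subsection{Compactness and almost sure representation}

Let $\Phi$ be the real trigonometric orthonormal basis of $L^2(\T)$. It is uniformly bounded and contains the constant $1$. Let $\mathcal F$ be the countable family consisting of $Q$, the components of $\vm$, $\FF$ and all $\G_k$, and a countable dense subset of $C_0(\R^4)$. For $f\in\mathcal F$ and $\phi\in\Phi$ put
\[
I_n^{f,\phi}(t)=\int_0^t\!\!\int\phi f(x,U_n)\dd x\dd s,\qquad
M_n^\phi(t)=\sum_k\int_0^t\!\!\int\phi\,\G_k(x,U_n)\dd x\dd W_{n,k}.
\]
Let $X_n\in C[0,T]^{\mathbb N}$ list the real processes $\En_n$, $N_n$, $W_{n,k}$, $I_n^{f,\phi}$ and the components of $M_n^\phi$.

Each coordinate $X_n^j$ is an It\^o process whose initial law does not depend on $n$. By \eqref{growth}, \eqref{noisegrowth} and \eqref{bound}, its drift and the $\ell^2$-norm of its diffusion coefficients are at most $C_j(1+\En_n)$. Lemma~\ref{L:budget} and the Burkholder--Davis--Gundy inequality give
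\begin{equation}\label{moments}
\E\sup_t|X_n^j(t)|^4\le C_j,\qquad \E|X_n^j(t)-X_n^j(s)|^4\le C_j|t-s|^2 .
\end{equation}
For $M_n^\phi$ the constants are also independent of $\phi$.

By (K) each coordinate is tight. Hence $(U_n(0),X_n)$ is tight in the Polish space $\LL\times C[0,T]^{\mathbb N}$, and a subsequence converges in law. We apply (S) and compose all the viscous objects with $\pi_n$. This preserves laws and almost sure relations, such as \eqref{NS}, \eqref{budget} and \eqref{bound}. We now have, on one probability space,
\begin{equation}\label{conv}
(U_n(0),X_n)\to(U_0,X)\quad\text{almost surely.}
\end{equation}
Denote the coordinates of $X$ by $\En,N,W_k,I^{f,\phi},M^\phi$. By Fatou's lemma they satisfy \eqref{moments}, and $\sup_t\En$ has moments of all orders. The law of $(U_n(0),\En_n(0))$ does not depend on $n$, so $U_0$ has law $\Lambda$ and $\En(0)=\int e(U_0)\dd x$. Let $(\mf_t)$ be the usual augmentation of the filtration generated by $U_0$ and $X$.

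\begin{Lemma}\label{L:mart}
$W$ is an $(\mf_t)$-cylindrical Wiener process, and $N$, $M^\phi$ and $M^\phi W_k-I^{\G_k,\phi}$ are square integrable martingales. The series $M=\sum_\phi M^\phi\phi$ defines a continuous square integrable martingale in $W^{-\ell,2}$.
\end{Lemma}

\begin{proof}
Let $Y_n$ be any one of
\[
W_{n,k},\quad N_n,\quad M_n^\phi,\quad W_{n,k}W_{n,l}-\delta_{kl}t,\quad M_n^\phi W_{n,k}-I_n^{\G_k,\phi}.
\]
On the original stochastic basis $Y_n$ is a martingale and $X_n$ is adapted. So for $s<t$ and every bounded continuous $h$,
\[
\E\big[(Y_n(t)-Y_n(s))\,h(U_n(0),X_n|_{[0,s]})\big]=0 .
\]
The integrand converges almost surely by \eqref{conv} and is bounded in $L^2$ by \eqref{moments}, so the identity passes to the limit. Continuous martingales remain martingales under the usual augmentation, and L\'evy's theorem identifies $W$. Finally, the $\phi$ are orthogonal in $W^{-\ell,2}$, we have $\sum_\phi\|\phi\|^2_{W^{-\ell,2}}<\infty$, and $\E\sup_t|M^\phi|^2\le C$. Hence the series converges in $L^2(\Omega;C([0,T];W^{-\ell,2}))$.
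\end{proof}

\subsection{Passage to the limit}

Fix $\omega$ for which \eqref{conv} and the viscous relations hold. Since $\En_n\to\En$ uniformly, \eqref{bound} and \eqref{growth} show that $U_n(t)$ is bounded in $\LL$, uniformly in $n$ and $t$. (Weak continuity extends the bound from almost all $t$ to all $t$.)

Every subsequence therefore has a further subsequence that generates a Young measure $\V$, and
\[
\int_0^t\!\!\int\phi\av{b}\dd x\dd s=I^{b,\phi}(t)\qquad\text{for }b\in\mathcal F\cap C_0(\R^4),\ \phi\in\Phi .
\]
These identities determine $\V$. Thus the whole sequence generates $\V$. They also show that $\V$ is measurable in $\omega$, and that its restriction to $(0,t)$ is $\mf_t$-measurable. We define
\begin{equation}\label{defD}
\Df(t)=\En(t)-\int\langle\V_{t,x};e\rangle\dd x .
\end{equation}
Apply (Y2) to $\theta(t)e(U)$, with $\theta\ge0$ continuous, and use \eqref{bound}. This gives $0\le\Df\le\En$ almost everywhere. In particular $\V$ is carried by $\mathcal S_0$.

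\begin{Lemma}\label{L:defect}
Let $f$ be $Q$ or a component of $\FF$. Then $f(x,U_n)-\av{f}$ converges weakly-$*$ in $L^\infty\mathcal M$ to a limit $\mu^f$, and $\|\mu^f_t\|\le C\Df(t)$ for a.e.\ $t$.
\end{Lemma}

\begin{proof}
We have $|f|\le K(\vr+e)$ for a constant $K$, so the sequence is bounded. It converges because the $I_n^{f,\phi}$ do. Let $\theta(t)\ge0$ and $\chi(x)\in[-1,1]$ be continuous, and put
\[
g=\theta\,\big(K(\vr+e)-\chi f\big)\quad\text{for }\vr>0,\qquad g=0\quad\text{for }\vr\le0 .
\]
This function is nonnegative and continuous on an open set and zero elsewhere, so it is lower semicontinuous. The first formula also holds at $U=0$, hence almost everywhere for $U_n$ and for $\V$. Now use (Y2) for $g$, (Y1) for $\vr$, and \eqref{bound} for $e$. The terms containing $\av{\vr}$ and $\av{f}$ cancel, and we are left with
\[
K\int_0^T\theta\int\av{e}\dd x\dd t\le K\int_0^T\theta\,\En\dd t-\int_0^T\theta\int\chi\dd\mu^f_t\dd t .
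\]
Thus $\int\chi\dd\mu^f_t\le K\Df(t)$ for a.e.\ $t$. Let $\chi$ run through a countable dense set.
\end{proof}

Put $\mu^m=\mu^{\FF}$, $\mu^e=\mu^Q$, and $\mu^f=0$ for all other $f\in\mathcal F$. By Lemma~\ref{L:defect} and (Y1),
\begin{equation}\label{ident}
I^{f,\phi}(t)=\int_0^t\Big(\int\phi\av{f}\dd x+\int\phi\dd\mu^f_s\Big)\dd s\qquad(f\in\mathcal F,\ \phi\in\Phi).
\end{equation}
In particular the $\mu^f$ are measurable in $\omega$. We now verify Definition~\ref{D:mv}.

\medskip
\noindent\emph{Conditions (a) and (b).} Use trigonometric polynomials as test functions in \eqref{NS}. Since $|\St(\nabla\vu)|^2\le C\,\St(\nabla\vu):\nabla\vu$, the Cauchy--Schwarz inequality and \eqref{bound} bound the viscous term by $C_{\vphi}(\ep_n\sup_t\En_n)^{1/2}$, which tends to zero. Every other term on the right is a finite linear combination of coordinates of $X_n$, and so converges uniformly in $t$.

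Hence $U_n$ converges in $C_w([0,T];\LL)$ to an adapted process $\bar U$, with $\bar U(0)=U_0$ and $\|\bar\vr\|_{L^\gamma}^\gamma+\|\bar\vm\|_{L^q}^q\le C\sup_t\En$. By (Y1), $\bar U(t)$ is the barycentre of $\V_t$ for a.e.\ $t$. At the remaining times, and at $t=0$, we reset $\V_t=\delta_{\bar U(t)}$. This gives (a). By \eqref{ident} the limit equations are those of (b), and they extend to smooth test functions by density.

\medskip
\noindent\emph{Conditions (c) and (d).} By \eqref{defD}, $E=\En$ almost everywhere. Since $\En$ is continuous and $\En(0)=\int e(U_0)\dd x$, we have $E(t\pm)=\En(t)$ at every time. The limit of \eqref{budget} is
\[
\En(t)=\En(0)+\tfrac12I^{Q,1}(t)+N(t).
\]
By \eqref{ident}, this is (c) with equality. Also $\E\esssup_t\Df\le\E\sup_t\En<\infty$. Condition (d) is Lemma~\ref{L:defect}.

\medskip
\noindent\emph{Condition (e).} By Lemma~\ref{L:mart} and \eqref{ident}, $\langle\!\langle M^\phi,W_k\rangle\!\rangle_t=\int_0^t\!\int\phi\av{\G_k}\dd x\dd s$. This is (e) for $Y=W_k$ and trigonometric $\vphi$. Both sides are continuous in $\vphi\in W^{\ell,2}\subset C(\T)$, and the case $Y=W_k$ implies the general one. The proof of Theorem~\ref{T:exist} is complete.\qed

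\section{Weak--Strong Uniqueness Principle}\label{S:unique}

For $Z=(r,r\vv)$ with $r>0$, and $U\in\mathcal S_0$, the relative energy density is
\begin{equation}\label{rel}
e(U|Z)=\frac{|\vm-\vr\vv|^2}{2\vr}+P(\vr|r)=e(U)-A\cdot U+p(r),
\end{equation}
where
\[
P(\vr|r)=P(\vr)-P'(r)(\vr-r)-P(r),\qquad A=(a,\vv),\qquad a=P'(r)-\tfrac12|\vv|^2 .
\]
We also put $\vg_k=\G_k(x,Z)/r$. The next lemma is the only estimate needed for the noise.

\begin{Lemma}\label{L:alg}
We have $e(U|Z)>0$ for $U\ne Z$. If $r$, $1/r$ and $|\vv|$ are at most $R$, then
\[
\sum_k\frac{|\G_k(x,U)-\vr\vg_k|^2}{\vr}\le C_R\,e(U|Z).
\]
\end{Lemma}

\begin{proof}
The case $U=0$ is trivial, so let $z=\vr/r>0$. Since $\frac{z^{\gamma-1}-1}{\gamma-1}\ge\log z\ge2(1-z^{-1/2})$,
\[
P(\vr|r)=r^\gamma\Big(z\,\frac{z^{\gamma-1}-1}{\gamma-1}-z+1\Big)\ge r^\gamma(\sqrt z-1)^2 .
\]
This proves the first claim. For the second, note that $zZ=(\vr,\vr\vv)$ and $\vr\vg_k=z\G_k(x,Z)$. As $\G_k$ is $\beta_k$-Lipschitz and vanishes at $0$,
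\[
|\G_k(x,U)-\G_k(x,zZ)|\le\beta_k|\vm-\vr\vv|,\qquad
|\G_k(x,zZ)-z\G_k(x,Z)|\le2\beta_k|Z|\min\{z,|z-1|\}.
\]
Finally, $\min\{z,|z-1|\}\le3\sqrt z\,|\sqrt z-1|$: use the first entry for $z\le1/4$ and the second otherwise. Add the two bounds, square, divide by $\vr=rz$, and sum over $k$.
\end{proof}

\subsection{Relative energy identity}

Let $\V$ and $Z=(r,r\vv)$ be as in Theorem~\ref{T:unique}. Fix $R$ and put
\[
\tau=\tau_R=\ft_R\wedge\inf\big\{t\le\ft_R:\ \|r(t)\|_{C^1}+\|\vv(t)\|_{C^1}+\|1/r(t)\|_{C^0}\ge R\big\}.
\]
Then $\tau_R\to\ft$ almost surely. All increments below vanish on $\{\tau=0\}$, so bounds are needed only on $\{\tau>0\}$.

The energy budget of $\V$ is the continuous process
\[
\En(t)=\int e(U_0)\dd x+\frac12\int_0^t\Big(\int\av{Q}\dd x+\mu^e_s(\T)\Big)\dd s+N(t).
\]
Condition (c) with $s=0$, taken at Lebesgue points of $E$, gives
\begin{equation}\label{major}
\int\langle\V_{t,x};e\rangle\dd x+\Df(t)\le\En(t)\qquad\text{for a.e. }t.
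\end{equation}
Together with \eqref{noisegrowth} and (d), this yields $\En(t)\le\En(0)+\sup|N|+C\int_0^t(1+\En)\dd s$. On $\{\tau>0\}$ we have $\En(0)\le C_R$. By Gronwall's lemma and Doob's inequality, $\sup_t\En$ is therefore integrable on that event.

For $t\le\tau$ define
\[
H(t)=\En(t)-\int A(t)\cdot\bar U(t)\dd x+\int p(r(t))\dd x .
\]
This process is continuous, $H(0)=0$, and by \eqref{rel} and \eqref{major}
\begin{equation}\label{coercive}
H(t)\ge\int\langle\V_{t,x};e(\cdot|Z)\rangle\dd x+\Df(t)\ge0\qquad\text{for a.e. }t<\tau .
\end{equation}
In particular $H\ge0$ on all of $[0,\tau]$.

\begin{Proposition}\label{P:rel}
For $t<T$,
\[
\E H(t\wedge\tau)=\E\int_0^{t\wedge\tau}\Big(\int\av{\mathcal R}\dd x+\frac12\mu^e_s(\T)-\int\nabla\vv:\dd\mu^m_s\Big)\dd s,
\]
where
\[
\mathcal R=-\frac{(\vm-\vr\vv)\otimes(\vm-\vr\vv)}{\vr}:\nabla\vv-(\gamma-1)P(\vr|r)\Div\vv+\frac12\sum_k\frac{|\G_k(x,U)-\vr\vg_k|^2}{\vr}.
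\]
\end{Proposition}

\begin{proof}
\emph{Step 1: the strong solution.} For a.e.\ fixed $x$, the equations \eqref{euler} and It\^o's formula give, on $[0,\tau]$,
\begin{align*}
\dd\vv&=-\big((\vv\cdot\nabla)\vv+\nabla P'(r)\big)\dd t+\sum_k\vg_k\dd W_k,\\
\dd a&=\Big(\vv\cdot(\vv\cdot\nabla)\vv-p'(r)\Div\vv-\frac12\sum_k|\vg_k|^2\Big)\dd t-\sum_k\vv\cdot\vg_k\dd W_k .
\end{align*}
Write this as $\dd A=B\dd t+\sum_k\Gamma_k\dd W_k$. On $\{\tau>0\}$ and up to time $\tau$ we have $\|A\|_{C^1}+\|B\|_{C^0}\le C_R$ and $\|\Gamma_k\|_{C^0}\le C_R\beta_k$. The continuity equation also gives
\begin{equation}\label{press}
\frac{\mathrm d}{\mathrm dt}\int p(r)\dd x=-(\gamma-1)\int p(r)\Div\vv\dd x .
\end{equation}

\emph{Step 2: testing with $A$.} We claim that
\begin{equation}\label{test}
\begin{aligned}
\E\Big[\int A\cdot\bar U\dd x\Big]_0^{t\wedge\tau}
&=\E\int_0^{t\wedge\tau}\!\!\int\Big\langle\V;\,B\cdot U+\vm\cdot\nabla a+\FF:\nabla\vv+\sum_k\vg_k\cdot\G_k\Big\rangle\dd x\dd s\\
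&\quad+\E\int_0^{t\wedge\tau}\!\!\int\nabla\vv:\dd\mu^m_s\dd s .
\end{aligned}
\end{equation}
First replace $A$, $B$ and $\Gamma_k$ by their Fej\'er means in $x$. By the stochastic Fubini theorem, $A$ is then a finite sum of fixed trigonometric functions multiplied by real It\^o processes. The product rule for real semimartingales, with (b) and (e), gives \eqref{test} for these means. The stochastic integrals have zero expectation, because $A$ and $\sum_k|\Gamma_k|$ are bounded and $M$ and $\sup_t\|\bar U\|_{L^1}$ are square integrable.

Fej\'er means do not increase the $C^0$ and $C^1$ norms, and they converge in these norms. By \eqref{growth}, \eqref{noisegrowth}, \eqref{major} and (d), the terms in \eqref{test} are dominated by
\[
C_R\,\mathbf 1_{\{\tau>0\}}\big(1+\sup_t\|\bar U\|_{L^1}+\sup_t\En\big),
\]
which is integrable. Dominated convergence proves the claim.

\emph{Step 3: collecting terms.} We have $\vm\cdot\nabla a=\vm\cdot\nabla P'(r)-\vv\cdot(\vm\cdot\nabla)\vv$, and hence
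\[
B\cdot U+\vm\cdot\nabla a+\FF:\nabla\vv
=\frac{(\vm-\vr\vv)\otimes(\vm-\vr\vv)}{\vr}:\nabla\vv+\big(p(\vr)-p'(r)\vr\big)\Div\vv-\frac\vr2\sum_k|\vg_k|^2 .
\]
Combine this with the definition of $\En$, with \eqref{press} and \eqref{test}, and with $\E N(t\wedge\tau)=0$. The proposition follows from the two identities
\begin{gather*}
p(\vr)-p'(r)\vr+(\gamma-1)p(r)=(\gamma-1)P(\vr|r),\\
Q-2\sum_k\vg_k\cdot\G_k+\vr\sum_k|\vg_k|^2=\sum_k\frac{|\G_k-\vr\vg_k|^2}{\vr}.\qedhere
\end{gather*}
\end{proof}

\subsection{Proof of Theorem~\ref{T:unique}}

Before time $\tau$ we have $|\nabla\vv|\le C_R$, so Lemma~\ref{L:alg} gives $|\mathcal R|\le C_R\,e(U|Z)$. By (d), the two measure terms in Proposition~\ref{P:rel} contribute at most $C_R\int_0^{t\wedge\tau}\Df\dd s$. Using \eqref{coercive} and $H\ge0$, we obtain
\[
\E H(t\wedge\tau)\le C_R\,\E\int_0^{t\wedge\tau}H(s)\dd s\le C_R\int_0^t\E H(s\wedge\tau)\dd s .
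\]
The left-hand side is bounded in $t$, so it vanishes by Gronwall's lemma. Since $H$ is continuous and nonnegative, almost surely $H=0$ on $[0,\tau]$.

Now \eqref{coercive} and the first claim of Lemma~\ref{L:alg} give $\Df=0$ and $\V=\delta_Z$ almost everywhere on $(0,\tau_R)\times\T$. By weak continuity, $\bar U(t)=Z(t)$ for every $t\le\tau_R$. Letting $R\to\infty$ completes the proof.\qed

\begin{thebibliography}{99}
\small

\bibitem{Ba} J.~M. Ball, A version of the fundamental theorem for Young measures, in \emph{PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Phys. 344, Springer, 1989, 207--215.

\bibitem{BBM} R. Boadi, D. Breit and T.~C. Moyo, Compressible Euler equations with transport noise, arXiv:2511.20131.

\bibitem{BFH17} D. Breit, E. Feireisl and M. Hofmanov\'a, Compressible fluids driven by stochastic forcing: the relative energy inequality and applications, \emph{Comm. Math. Phys.} 350 (2017), 443--473.

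\bibitem{BFH18} D. Breit, E. Feireisl and M. Hofmanov\'a, \emph{Stochastically Forced Compressible Fluid Flows}, De Gruyter, 2018.

\bibitem{BFH20} D. Breit, E. Feireisl and M. Hofmanov\'a, On solvability and ill-posedness of the compressible Euler system subject to stochastic forces, arXiv:1705.08097.

\bibitem{BH} D. Breit and M. Hofmanov\'a, Stochastic Navier--Stokes equations for compressible fluids, \emph{Indiana Univ. Math. J.} 65 (2016), 1183--1250.

\bibitem{BMe} D. Breit and P.~R. Mensah, Stochastic compressible Euler equations and inviscid limits, arXiv:1802.07186.

\bibitem{BMo} D. Breit and T.~C. Moyo, Dissipative solutions to the stochastic Euler equations, arXiv:2008.09517.

\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011), 351--361.

\bibitem{BF} J. B\v rezina and E. Feireisl, Measure-valued solutions to the complete Euler system, arXiv:1702.04870.

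\bibitem{BO} Z. Brze\'zniak and M. Ondrej\'at, Strong solutions to stochastic wave equations with values in Riemannian manifolds, \emph{J. Funct. Anal.} 253 (2007), 449--481.

\bibitem{CK} A. Chaudhary and U. Koley, A convergent finite volume scheme for the stochastic barotropic compressible Euler equations, arXiv:2108.12201.

\bibitem{Da} C.~M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DP} R.~J. DiPerna, Measure-valued solutions to conservation laws, \emph{Arch. Rational Mech. Anal.} 88 (1985), 223--270.

\bibitem{Du} R.~M. Dudley, An extended Wichura theorem, definitions of Donsker class, and weighted empirical distributions, in \emph{Probability in Banach Spaces V}, Lecture Notes in Math. 1153, Springer, 1985.

\bibitem{FGSW} E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda and E. Wiedemann, Dissipative measure-valued solutions to the compressible Navier--Stokes system, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art. 141.

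\bibitem{FJL} E. Feireisl, A. J\"ungel and M. Luk\'a\v cov\'a-Medvid'ov\'a, Maximal dissipation and well-posedness of the Euler system of gas dynamics, arXiv:2501.05134.

\bibitem{GL} B. Gess and R. Lasarzik, Probabilistically strong solutions to stochastic Euler equations, arXiv:2601.22073.

\bibitem{GSW} P. Gwiazda, A. \'Swierczewska-Gwiazda and E. Wiedemann, Weak-strong uniqueness for measure-valued solutions of some compressible fluid models, \emph{Nonlinearity} 28 (2015), 3873--3890.

\bibitem{HKS} M. Hofmanov\'a, U. Koley and U. Sarkar, Measure-valued solutions to the stochastic compressible Euler equations and incompressible limits, arXiv:2012.07391.

\bibitem{HZZ} M. Hofmanov\'a, R. Zhu and X. Zhu, On ill- and well-posedness of dissipative martingale solutions to stochastic 3D Euler equations, \emph{Comm. Pure Appl. Math.} 75 (2022), 2446--2510.

\bibitem{Ja} A. Jakubowski, The almost sure Skorokhod representation for subsequences in nonmetric spaces, \emph{Theory Probab. Appl.} 42 (1998), 167--174.

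\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{Mo} T.~C. Moyo, Dissipative solutions and Markov selection to the complete stochastic Euler system, arXiv:2112.09955.

\bibitem{Ne} J. Neustupa, Measure-valued solutions of the Euler and Navier--Stokes equations for compressible barotropic fluids, \emph{Math. Nachr.} 163 (1993), 217--227.

\bibitem{Pa} P.~H.~C. Pang, The viscous variational wave equation with transport noise, arXiv:2402.19386.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\end{thebibliography}
\end{document}
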